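\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\phi}{\varphi}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Fl}{\mathfrak l}
\newcommand{\ulE}{\underline E}
\newcommand{\Kb}{\overline K}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
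\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The Lehmer problem for abelian Anderson $A$-modules\\ with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound Denis's canonical height from below on pure abelian Anderson $A$-modules of generic characteristic with complex multiplication, in every rank and dimension. Our main result says that a point of degree $d$ which lies on no torsion coset of dimension less than $g$ has height at least $d^{-1/g}$, up to a power of $\log d$. The exponent $1/g$ is optimal, so this is the function field analog of the conjecture of David and Hindry up to the logarithmic factor. The point may be inseparable and the module need not be uniformizable. It follows that Lehmer's inequality $\hh\ge c/d$ holds without any loss outside the torsion cosets of dimension at most one. In particular it holds for all non-torsion points of a geometrically simple module of dimension at least two with scalar action on the Lie algebra.

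\noindent
{\it Mathematics Subject Classification (2020)\/}: 11G09, (11G50, 11J93)
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Denis \cite{Denis} carried the N\'eron--Tate height over to Drinfeld modules and to a large class of Anderson's abelian $t$-modules \cite{Anderson}. For Drinfeld modules he conjectured the analog of Lehmer's inequality: a non-torsion point of degree $d$ should have height at least $c/d$. In higher dimension one expects more. On an abelian variety, David and Hindry \cite{DH} predict the lower bound $c\,d^{-1/g}$ for points which lie on no torsion subvariety of dimension less than $g$. In this article we prove the corresponding bound, up to a power of $\log d$, for all pure abelian Anderson modules with complex multiplication.

To state the results, let $Q$ be a global function field with field of constants $\BF_q$ of characteristic $p$. Fix a place $\infty$ of $Q$ and let $A\subset Q$ be the ring of elements without poles away from $\infty$. Let $K$ be a finite extension of $Q$ and let $\gamma\colon A\to K$ be the inclusion. We consider an abelian Anderson $A$-module $\ulE=(E,\phi)$ over $K$ of rank $r$ and dimension $n$ in the sense of \cite[Definition~1.2]{Hartl}, with fixed coordinates $E=\BG_{a,K}^n=\Spec K[X_1,\ldots,X_n]$.

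\begin{definition}\label{DefPure}
An endomorphism $\sum_{j=0}^fB_j\tau^j$ of $\BG_a^n$, where $\tau$ is the $q$-Frobenius, is \emph{polarized of degree $q^f$} if $f\ge1$ and the matrix $B_f$ is invertible. We call $\ulE$ \emph{pure} if $\Phi:=\phi_t$ is polarized for some $t\in A$. If $D=q^e$ is its degree and $h$ is the Weil height, the \emph{canonical height} of $x\in E(\Kb)$ is
\[
\hh(x)\;:=\;\lim_{i\to\infty}D^{-i}\,h(\Phi^ix)\,.
\]
\end{definition}

By Chen and Maurischat \cite{CM}, every module which is pure in Anderson's sense takes this form after a finite extension of $K$ and a change of coordinates; see also \cite[Lemma~2.4]{Saettone}. The difference $\hh-h$ is bounded, and $\hh$ vanishes exactly on the torsion points \cite{Denis}.

\begin{definition}\label{DefCM}
\begin{enumerate}
\item $\ulE$ has \emph{complex multiplication} if $\End_{\Kb}(\ulE)\otimes_AQ$ contains a commutative semisimple $Q$-algebra $\CK$ of dimension $r$.
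\item Let $A_0:=\{a\in A\colon\Lie\phi_a=\gamma(a)\}$. An \emph{$A_0$-submodule} is a reduced connected algebraic subgroup $H\subset E_{\Kb}$ which is stable under $\phi_a$ for all $a\in A_0$. A \emph{torsion coset} is a translate of an $A_0$-submodule by a torsion point. For $x\in E(\Kb)$ we let $g(x)$ be the least dimension of a torsion coset containing $x$.
\end{enumerate}
\end{definition}

The ring $A_0$ contains $A^{p^i}$ as soon as $p^i\ge n$. Demangos \cite{DemangosMM} observed that it has to replace $A$ in questions of this kind. Examples of pure modules with complex multiplication are the powers of a Drinfeld module with complex multiplication, the tensor products of Drinfeld modules of rank one, and Sinha's soliton $t$-modules \cite{Sinha}.

\emph{From now on $\ulE$ is pure and has complex multiplication.} We set $\kappa:=n(n+2)(3n+10)$; no effort was made to optimize this number. The following are our two main results. The constants $c>0$ in them depend only on $\ulE$, $K$ and the coordinates.

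\bigskip\noindent
{\bfseries Theorem~\ref{ThmSubvar}.}
{\itshape Let $Z\subset E$ be the zero set of polynomials over $K$ of degree at most $\delta$, where $\delta\ge2$, and set $\Delta:=c\,\delta(\log\delta)^\kappa$. Then every $x\in Z(\Kb)$ with $\hh(x)\le1/\Delta$ lies on a torsion coset $W\subset Z_{\Kb}$ with $\deg W\le\Delta^{n-\dim W}$.}

\bigskip\noindent
{\bfseries Theorem~\ref{ThmPoints}.}
{\itshape Every non-torsion point $x\in E(\Kb)$ of degree $d=[K(x):K]$ satisfies}
\[
\hh(x)\;\ge\;c\,d^{-1/g(x)}(\log2d)^{-\kappa}\,.
\]

\medskip
The exponent $1/g(x)$ cannot be improved; see Remark~\ref{RemOptimal}. As soon as $g(x)\ge2$, the bound is stronger than Lehmer's.

\bigskip\noindent
{\bfseries Corollary~\ref{CorLehmer}.}
{\itshape Lehmer's inequality $\hh(x)\ge c/[K(x):K]$ holds for all $x$ with $g(x)\ge2$. It holds for all non-torsion points of $\ulE$ in each of the following cases:
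\begin{enumerate}
\item $n\ge2$, the action of $A$ on $\Lie E$ is scalar, and $\ulE$ is simple over $\Kb$,
\item $r/n\notin\mathbb Z[1/p]$.
\end{enumerate}}

\medskip
For a Drinfeld module with complex multiplication we deduce in Corollary~\ref{CorProduct} that the \emph{product} of the heights of independent points in a field of degree $d$ is at least $1/d$, up to a power of $\log d$.

Let us compare this with earlier work. For $n=1$, bounds of the shape of Theorem~\ref{ThmPoints} go back to Denis \cite{Denis} for the Carlitz module, and to Demangos \cite{DemangosLehmer} and Bosser and Galateau \cite{BG} for Drinfeld modules with complex multiplication. Over number fields the models for our theorems are those of Amoroso and David \cite{AD} and Amoroso and Viada \cite{AV} for tori, and of David and Hindry \cite{DH} for abelian varieties with complex multiplication. The points of height zero on subvarieties of pure uniformizable modules were recently described by Saettone \cite{Saettone}. We do not remove the logarithmic factor. So Denis's conjecture for Drinfeld modules themselves, where $g(x)=1$, is not settled here, and we prove nothing for modules without complex multiplication.

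The proof rests on Dobrowolski's idea \cite{Dobrowolski} of extrapolating along lifts $\pi_v$ of Frobenius, which we construct in Section~\ref{SectFrob}. From \cite{AV} we take the strategy of comparing the Hilbert function of a variety $V$ through $x$ with that of the union of the $\pi_vV$. The estimates needed for this are reviewed in Section~\ref{SectHilbert}. Three difficulties are particular to our situation. Firstly, the stabilizer of a subvariety of $\BG_a^n$ need not be stable under any non-constant element of $A$. We get around this in Section~\ref{SectCosets} by letting $\pi_v$ act on torsion points as a Galois automorphism. Secondly, $x$ and $V$ may be inseparable over $K$. In Section~\ref{SectAux} we therefore measure multiplicities also in the direction of the base curve. This makes the Frobenius congruence immediate, and we replace Siegel's lemma by a dimension count over $\BF_q$. Thirdly, many places of $K$ have the same norm, and we cannot exclude that they give the same variety $\pi_vV$. In Section~\ref{SectSmall} we turn such coincidences into additional congruences.

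\subsection*{Notation}
Logarithms are taken to the base $q$. A place $v$ of $K$ has valuation ring $\CO_v$ and residue field $\BF_v$ with $q_v$ elements, and $|\,.\,|_v$ takes the value $q_v^{-1}$ on a uniformizer. For a place $w\mid v$ of a finite extension $K'$ of $K$ we let $|\,.\,|_w$ extend $|\,.\,|_v$ and we set $n_w:=[K'_w:K_v]/[K':K]$. Then $\sum_{w\mid v}n_w=1$, and the product formula reads $\sum_wn_w\log|a|_w=0$. On vectors $|\,.\,|_w$ is the maximum norm, and $h(x)=\sum_wn_w\log\max\{1,|x|_w\}$. We fix $c_0$ with $|\hh-h|\le c_0$.

A \emph{variety} over $K$ or $\Kb$ is an integral closed subscheme of $E$ or $E_{\Kb}$. A variety over $K$ need not be geometrically reduced. Its degree is that of its closure in $\BP^n$. A variety over $K$ is a \emph{torsion variety} if its geometric irreducible components are torsion cosets.

\section{Lifts of Frobenius}\label{SectFrob}

\begin{lemma}\label{LemmaPolarized}
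Let $\psi\in\End_K(\ulE)$ be polarized of degree $a=q^f$.
\begin{enumerate}
\item $\psi$ is a separable isogeny and $\hh(\psi x)=a\,\hh(x)$.
\item Let $V$ be a variety of dimension $m$ over $k=K$ or $k=\Kb$. Then
\[
[k(V):k(\psi V)]\cdot\deg\psi V\;=\;a^m\deg V\,.
\]
Every irreducible component of $\psi^{-1}V$ has dimension $m$ and degree at most $a^n\deg V$.
\item For an absolute value of $\Kb$ above $\infty$, all eigenvalues of $\Lie\psi$ have the same absolute value, and it is greater than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\psi$ extends to a finite flat endomorphism of $\BP^n$ of degree $a^n$ with $\psi^*\CO(1)=\CO(a)$. So it is an isogeny, which is separable by \cite[Corollary~5.17]{Hartl}. Moreover $h\circ\psi-ah$ is bounded. Since $\psi$ commutes with $\Phi$, this proves (a). The first assertion of (b) is the projection formula. The second follows from it, because every component of $\psi^{-1}V$ maps onto $V$.

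(c) Let $M=K\{\tau\}^{1\times n}$ be the $A$-motive of $\ulE$. Since $\Phi$ is polarized, the elements $t^i\tau^jX_l$ with $0\le j<e$ and $ie+j\le N$ form a $K$-basis of the elements of $\tau$-degree at most $N$. So $M$ is free of rank $ne$ over $K[t]$ with basis $(\tau^jX_l)_{j<e}$, and in this basis the entries of the matrix of $M(\psi)^i$ have $t$-degree at most $if/e+1$. Hence every root of the characteristic polynomial $\chi(t,Y)$ of $M(\psi)$ has degree at most $f/e$, for any extension of $\deg_t$ to an algebraic closure of $K(t)$. The product of the $ne$ roots has degree $\dim_K\coker M(\psi)=nf$. So all roots have degree exactly $f/e$.

Because $M(\psi)$ commutes with $\tau$, we have $\chi\in\BF_q[t,Y]$. Now $\chi(\Phi,\psi)=0$ and $\Lie\Phi-\gamma(t)$ is nilpotent. Thus every eigenvalue of $\Lie\psi$ is a root of $\chi(\gamma(t),Y)$ and has absolute value $|\gamma(t)|^{f/e}$.
\end{proof}

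The next proposition is the only place where complex multiplication is used.

\begin{proposition}\label{PropLifts}
After replacing $K$ by a finite extension there exist a separating element $\theta$ of $K/\BF_q$, a set $\CP$ of places $v$ of $K$ lying above pairwise different maximal ideals $\Fp_v\subset A$, and commuting endomorphisms $\pi_v\in\End_K(\ulE)$ for $v\in\CP$, with the following properties.
\begin{enumerate}
\item $\Phi$ has coefficients in $\CO_v$ and its leading coefficient lies in $\GL_n(\CO_v)$. There is a $\zeta\in\BF_v$ such that $\theta-\zeta$ is a uniformizer of $K_v$.
\item $\pi_v$ is polarized of degree $q_v$, has coefficients in $\CO_v$, and $\pi_v(X)\equiv(X_1^{q_v},\ldots,X_n^{q_v})$ modulo $v$.
\item There is a $\sigma_v\in\Aut(\Kb/K)$ which agrees with $\pi_v$ on $\ulE[\Fl^\infty](\Kb)$ for all maximal ideals $\Fl\ne\Fp_v$. In particular $\ker\pi_v\subset\ulE[\Fp_v^\infty]$.
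\item There are an integer $j_0\ge1$ and a constant $c>0$ such that for every large multiple $j$ of $j_0$ the set $\CP$ contains at least $c\,q^j/j$ places with $q_v=q^j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\CO_\CK$ be the integral closure of $A$ in $\CK$. It is a finite $A$-module, so there is a non-zero $b\in A$ with $R:=A+b\,\CO_\CK\subset\End_{\Kb}(\ulE)$. We enlarge $K$ such that the elements of $R$ and the points of $\ulE[b]$ are defined over $K$, and we choose any separating element $\theta$. For all but finitely many places $v$ the following holds: $v$ lies above a maximal ideal $\Fp_v$ not containing $b$, assertion (a) is true, the elements of $R$ have coefficients in $\CO_v$, and $\ulE$ is an abelian Anderson $A$-module of rank $r$ over $\CO_v$.

Let $v$ be such a place, let $\ulE_v$ be the reduction, and let $\Pi\in\End(\ulE_v)$ be the $q_v$-Frobenius. For $\Fl\ne\Fp_v$ the group schemes $\ulE[\Fl^i]$ are finite \'etale over $\CO_v$ by \cite[Theorem~6.4]{Hartl}. So $\ulE$ and $\ulE_v$ have the same rational Tate module $V_\Fl$, of dimension $r$ over $Q_\Fl$. In particular $\CK$ embeds into $\End(\ulE_v)\otimes_AQ$. The algebra $\End(\ulE_v)\otimes_AQ_\Fl$ acts faithfully on $V_\Fl$; see \cite[Theorem~9.8]{BH}. Since $Q_\Fl/Q$ is separable, $\CK\otimes_QQ_\Fl$ is a product of fields of total dimension $r$. It is therefore its own commutant in $\End(V_\Fl)$, and this forces $\Pi\in\CK$.

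The endomorphism $\Pi-1$ kills $\ulE_v[b]$, so $\Pi-1=b\beta$ with $\beta\in\End(\ulE_v)\cap\CK$. As $\End(\ulE_v)$ is a finite $A$-module by \cite[Corollary~3.6]{Hartl}, we have $\beta\in\CO_\CK$. Thus $\Pi$ is the reduction of an element $\pi_v\in R$.

Let $B\tau^f$ and $C\tau^e$ be the leading terms of $\pi_v$ and $\Phi$. From $\Phi\pi_v=\pi_v\Phi$ we get $CB^{(q^e)}=BC^{(q^f)}$, where the exponents are applied to the entries. Hence $|B|_v^D=|B|_v$, that is $|B|_v=1$. So $q^f=q_v$ and $B\equiv1$ modulo $v$, which proves (b). In (c) we take for $\sigma_v$ a Frobenius element at $v$ and use that reduction is injective on $\ulE[\Fl^\infty]$.

Finally, among the places considered we keep those with $\BF_v=A/\Fp_v$, and of these only one above each maximal ideal. Let $q^{j_0}$ be the cardinality of the field of constants of $K$. For $j_0\mid j$ the number of places with $q_v=q^j$ is asymptotic to $j_0q^j/j$. Only $O(q^{j/2})$ of them have $\BF_v\ne A/\Fp_v$, and at most $[K:Q]$ lie above a given ideal. This proves (d).
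\end{proof}

It suffices to prove Theorem~\ref{ThmSubvar} over a finite extension of $K$. So we assume from now on that $K$ is as in Proposition~\ref{PropLifts}.

\section{Torsion cosets}\label{SectCosets}

For a variety $W$ over $\Kb$ let $\Stab W$ be the reduced group of translations which preserve $W$. A polarized $\psi\in\End_K(\ulE)$ of degree $a$ is an \'etale Galois covering of $E_{\Kb}$ with group $\ker\psi$. So Lemma~\ref{LemmaPolarized}(b) takes the form
\begin{equation}\label{EqDegree}
\#(\Stab W\cap\ker\psi)\cdot\deg\psi W\;=\;a^{\dim W}\deg W\,.
\end{equation}
Moreover $\Stab(\psi W)=\psi(\Stab W)$. Indeed, if $\psi z$ stabilizes $\psi W$, then $W+z$ is a component of $\psi^{-1}\psi W$, hence equal to $W+z'$ for some $z'\in\ker\psi$.

\begin{proposition}\label{PropCoset}
Let $V$ be a variety over $K$. If $\pi_vV=\pi_{v'}V$ for two places $v,v'\in\CP$ with $q_v>q_{v'}$, then $V$ is a torsion variety.
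\end{proposition}

\begin{proof}
Let $W$ be a geometric component of $V$ and let $m$ be its dimension. There is a $\sigma\in\Aut(\Kb/K)$ with $\pi_vW=\pi_{v'}\sigma W$. Since $\pi_v$, $\pi_{v'}$ and $\sigma$ commute, $\pi_v^NW=\pi_{v'}^N\sigma^NW$ for all $N$. We choose $N\ge1$ with $\sigma^NW=W$ and set $\alpha:=\pi_v^N$ and $\beta:=\pi_{v'}^N$. These are polarized of degrees $a>b$, and $\alpha^iW=\beta^iW$ for all $i$. We are free to replace $N$ by a multiple.

\medskip\noindent
1. Let $G:=\Stab W$ and let $H$ be its identity component. Then $\alpha^iG=\beta^iG$, whence $\alpha^iH=\beta^iH$. Applying \eqref{EqDegree} to $W$ and to $H$ gives
\begin{equation}\label{EqRatio}
\frac{\#(G\cap\ker\alpha^i)}{\#(G\cap\ker\beta^i)}=\Bigl(\frac ab\Bigr)^{im}\qquad\text{and}\qquad\frac{\#(H\cap\ker\alpha^i)}{\#(H\cap\ker\beta^i)}=\Bigl(\frac ab\Bigr)^{i\dim H}.
\end{equation}
The left sides differ by a factor of at most $[G:H]$. So $\dim H=m$, and $W=x+H$ for some point $x$.

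\medskip\noindent
2. Let $G'$ be the Zariski closure of the group $H(\Kb)\cap\ulE[\Fp_v^\infty]$, let $H'$ be its identity component, and let $m':=\dim H'$. We may assume that $\sigma_{v'}^N$ preserves $H$. By Proposition~\ref{PropLifts}(c) it acts on $\ulE[\Fp_v^\infty]$ as $\beta$. Therefore $\beta G'=G'$ and $\beta H'=H'$. Now \eqref{EqDegree} for $H'$ and the inclusion $\ker\alpha^i\subset\ulE[\Fp_v^\infty]$ yield
\[
\#(H\cap\ker\beta^i)\ge b^{im'}\qquad\text{and}\qquad\#(H\cap\ker\alpha^i)\le[G':H']\,a^{im'}\deg H'\,.
\]
Comparison with \eqref{EqRatio} shows $m'=m$. So $H=H'$ and $\alpha H=\beta H=H$. It follows that $(\alpha-\beta)x\in H$. The endomorphism $\alpha-\beta$ is polarized, so it maps $H$ onto $H$ and its kernel is a finite $A$-module. Hence $x+H$ contains a torsion point.

\medskip\noindent
3. It remains to show that $H$ is an $A_0$-submodule. After multiplying $N$ by a power of $p$, the map $B:=\Lie\beta$ is diagonalizable. The exponential of $\ulE$ is an isomorphism between the formal completions of $\Lie E$ and $E$ at zero, and it transforms $\Lie\psi$ into $\psi$ for every endomorphism $\psi$ of $\ulE$; see \cite[\S\,2.1]{Anderson}. Under it the completion of $H$ corresponds to a smooth formal subgroup which is stable under $B$.

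Choose coordinates $z_1,\ldots,z_n$ on $\Lie E_{\Kb}$ in which $B$ is diagonal with entries $\lambda_1,\ldots,\lambda_n$ and $\Lie H$ is given by $z_{m+1}=\ldots=z_n=0$. Our formal subgroup is a graph $z_i=f_i(z_1,\ldots,z_m)$ for $i>m$, where the $f_i$ are additive power series without linear term. If the monomial $z_j^{p^s}$ occurs in $f_i$, then stability under $B$ implies $\lambda_i=\lambda_j^{p^s}$. For $s\ge1$ this contradicts Lemma~\ref{LemmaPolarized}(c). So all $f_i$ vanish, and the formal subgroup is stable under all scalars. Therefore the completion of $H$, and then $H$ itself, is stable under $\phi_a$ for $a\in A_0$.
\end{proof}

We also need to know that $\pi_v$ rarely lowers the degree of a variety.

\begin{lemma}\label{LemmaBad}
Let $V$ be a variety over $K$. There are at most $\log_2\deg V$ places $v\in\CP$ with $\deg\pi_vV<\frac12\deg V$.
\end{lemma}

\begin{proof}
Let $z$ be the generic point of $V$, let $m:=\dim V$, and set $\epsilon(\psi):=[K(z):K(\psi z)]$. Let $\psi_1$ and $\psi_2$ be products of the $\pi_v$ over two disjoint finite sets of places. By Proposition~\ref{PropLifts}(c) their \'etale kernels meet trivially. So $(\psi_1,\psi_2)\colon E\to E^2$ is a closed immersion, and $K(z)$ is the compositum of $K(\psi_1z)$ and $K(\psi_2z)$. Both fields contain $K(\psi_1\psi_2z)$. Hence $\epsilon(\psi_1)\le[K(\psi_2z):K(\psi_1\psi_2z)]$, that is $\epsilon(\psi_1)\epsilon(\psi_2)\le\epsilon(\psi_1\psi_2)$.

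Now let $v_1,\ldots,v_s$ be places as in the statement. By Lemma~\ref{LemmaPolarized}(b) they satisfy $\epsilon(\pi_{v_i})>2q_{v_i}^m$, while $\epsilon(\pi_{v_1}\cdots\pi_{v_s})\le(q_{v_1}\cdots q_{v_s})^m\deg V$. Thus $2^s\le\deg V$.
\end{proof}

\section{Review of Hilbert functions}\label{SectHilbert}

For a reduced closed subscheme $U\subset E$ let $H_U(L)$ be the dimension of the image of $K[X]_{\le L}$ in the coordinate ring of $U$. The next two lemmas are versions of results of Chardin \cite{Chardin} and of Chardin and Philippon \cite{CP}. We include proofs because $K$ is not perfect.

\begin{lemma}\label{LemmaUpper}
A variety $V$ over $K$ of dimension $m$ satisfies $H_V(L)\le\binom{L+m}{m}\deg V$. For $L\ge1$ this is at most $2^nL^m\deg V$.
\end{lemma}

\begin{proof}
We prove the bound for $h^0(V,\CO(L))$, where $V\subset\BP^n$ is an integral closed subscheme over an arbitrary field. It is clear for $m=0$. Let $m\ge1$ and let $V'$ be the intersection of $V$ with the generic hyperplane, over the function field of the dual projective space. Then $V'$ is the generic fiber of the incidence scheme, which is a projective bundle over $V$. So $V'$ is integral, and it has dimension $m-1$ and the same degree as $V$. Since $h^0(V,\CO(-1))=0$, we get $h^0(V,\CO(L))\le\sum_{i=0}^Lh^0(V',\CO(i))$ and conclude by induction.
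\end{proof}

\begin{lemma}\label{LemmaLower}
Let $\delta\ge1$ be an integer and let $U$ be a union of $m$-dimensional irreducible components of the zero set of some polynomials in $K[X]_{\le\delta}$. Then $H_U(n\delta)\ge\delta^m\deg U$.
\end{lemma}

\begin{proof}
This is clear for $m=n$, so let $s:=n-m\ge1$. After a linear change of coordinates the projection of $U$ to the last $m$ coordinates is finite of degree $\deg U$. Its generic fiber is a finite scheme of length $\deg U$ in affine $s$-space over $k:=K(X_{s+1},\ldots,X_n)$. Its points are isolated zeros of the given polynomials, hence also of $s$ general linear combinations $f_1,\ldots,f_s$ of them. Let $B$ be the finite direct factor of $k[X_1,\ldots,X_s]/(f_1,\ldots,f_s)$ supported at these points.

We claim that $B$ is spanned by polynomials of degree at most $s\delta$. Following Scheja and Storch \cite{SS}, write $f_i(X)-f_i(Y)=\sum_ja_{ij}(X,Y)(X_j-Y_j)$ with $\deg a_{ij}<\delta$, and let $\Theta\in B\otimes_kB$ be the image of $\det(a_{ij})$. By Cramer's rule $\Theta$ is killed by all $X_j-Y_j$. So the elements $(\ell\otimes\mathrm{id})(\Theta)$, for $\ell$ a linear form on $B$, make up an ideal $J\subset B$. They are represented by polynomials of degree at most $s\delta$. To see that $J=B$ we may extend $k$ to its algebraic closure. If $J$ vanished at a point $y$ of $\Spec B$, then $\det\bigl(a_{ij}(X,y)\bigr)$ would be zero in $B$. But $f_i=\sum_ja_{ij}(X,y)(X_j-y_j)$, so this determinant generates the socle of the local ring of $B$ at $y$; see \cite[Corollary~2.3.10]{BrunsHerzog}. This proves the claim.

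Hence there are $\deg U$ monomials in $X_1,\ldots,X_s$ of degree at most $s\delta$ which are linearly independent over $k$ on the generic fiber. Their products with the $\delta^m$ monomials in $X_{s+1},\ldots,X_n$ with all exponents less than $\delta$ are linearly independent over $K$ on $U$.
\end{proof}

The proof of the following proposition uses the chain argument from Philippon's zero estimate \cite{Philippon}. We set $\eta:=n^{-n(n+1)}/(n+1)$.

\begin{proposition}\label{PropHilbert}
Let $U$ be a union of varieties $U_1,\ldots,U_N$ over $K$ of dimension $m$, and let $L$ be a positive multiple of $n^{n+1}$. Then $H_U(L)\ge\eta\,L^m\deg U$, or some $U_i$ lies in a variety $Y$ over $K$ with $\dim Y>m$ and $H_U(L)\ge\eta\,L^{\dim Y}\deg Y$.
\end{proposition}

\begin{proof}
For $0\le j\le n+1$ set $L_j:=n^{j-n-1}L$, and let $Z_j$ be the zero set of the polynomials of degree at most $L_j$ which vanish on $U$. Then $Z_0\supset Z_1\supset\ldots\supset U$ and $H_{Z_j}(L_j)=H_U(L_j)\le H_U(L)$.

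Fix $i$. The largest dimension of a component of $Z_j$ containing $U_i$ is a non-increasing function of $j$ with values between $m$ and $n$. So there is a $j(i)\le n$ such that $Z_{j(i)}$ and $Z_{j(i)+1}$ have a common component $Y_i\supset U_i$. Let $Y$ be a union of some of the $Y_i$, all with the same dimension and the same index $j=j(i)$. Lemma~\ref{LemmaLower} gives
\[
H_U(L)\;\ge\;H_{Z_{j+1}}(nL_j)\;\ge\;H_Y(nL_j)\;\ge\;L_j^{\dim Y}\deg Y\;\ge\;(n+1)\,\eta\,L^{\dim Y}\deg Y\,.
\]
If some $Y_i$ has dimension greater than $m$, we take $Y=Y_i$. Otherwise $Y_i=U_i$ for all $i$, and we can choose $Y$ with $\deg Y\ge\deg U/(n+1)$.
\end{proof}

\section{The auxiliary polynomial}\label{SectAux}

Let $k\ge1$ be an integer. A \emph{digit monomial} is a product $\prod_{i=0}^{k-1}\prod_{l=1}^n(\Phi^iX)_l^{\,e_{il}}\in K[X]$ with $0\le e_{il}<D$. We let $\CA_k$ be the $\BF_q$-vector space spanned by the products $\theta^jb$, where $0\le j\le k^2$ and $b$ is a digit monomial.

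\begin{lemma}\label{LemmaDigits}
For $L<D^k$ the digit monomials of degree at most $L$ form a basis of $K[X]_{\le L}$.
\end{lemma}

\begin{proof}
Let $Y_i$ be the tuple of leading forms of $\Phi^iX$. Then $Y_{i+1}$ is obtained from the $D$-th powers of the entries of $Y_i$ by an invertible linear transformation. So $K[Y_i]$ is a free graded module over $K[Y_{i+1}]$, with basis the monomials in $Y_i$ with exponents less than $D$. Hence the leading forms of the digit monomials are a homogeneous basis of $K[X]$ over $K[Y_k]$, and the entries of $Y_k$ have degree $D^k>L$.
\end{proof}

Since $K/\BF_q(\theta)$ is separable, there is a unique homomorphism of $\BF_q$-algebras
\[
\iota\colon K[X]\longrightarrow K[X][[\xi_0,\ldots,\xi_n]]\,,\qquad\theta\mapsto\theta+\xi_0,\quad X_l\mapsto X_l+\xi_l\,,
\]
which is the identity modulo $(\xi_0,\ldots,\xi_n)$. We write $\iota(F)=\sum_\alpha\partial^\alpha F\cdot\xi^\alpha$ with $\alpha\in\mathbb N_0^{n+1}$. The operators $\partial^\alpha$ are $\BF_q$-linear and do not increase the degree. We say that $F$ \emph{vanishes to order $T$} at $x\in E(\Kb)$ if $\partial^\alpha F(x)=0$ whenever $|\alpha|<T$. Note that this includes derivatives with respect to $\theta$.

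There are real numbers $C_v\ge1$, almost all equal to $1$, such that $|\partial^\alpha a|_v\le C_v^{1+|\alpha|}$ for every matrix entry $a$ of a coefficient of $\Phi$. Indeed, these entries lie in an \'etale $\BF_q[\theta]$-subalgebra of $K$, which is stable under all $\partial^\alpha$ and contained in almost all $\CO_v$. At the remaining places $\iota(a)$ has a positive radius of convergence by the implicit function theorem. For $x\in E(\Kb)$ and a place $w\mid v$ we set
\[
R_w(x):=\max\{1,|x|_w,\ldots,|\Phi^kx|_w\},\qquad B_w(x,T):=\max\{1,|\theta|_v\}^{k^2}R_w(x)^{nDk+DT}C_v^{(k+1)T}.
\]

\begin{lemma}\label{LemmaSize}
\begin{enumerate}
\item If $F\in\CA_k$ and $|\alpha|\le T$, then $|\partial^\alpha F(x)|_w\le B_w(x,T)$.
\item There is a constant $c_1$, independent of $k$, $T$ and $x$, such that $\sum_wn_w\log B_w(x,T)\le c_1k^2T$ whenever $T\ge1$ and $\hh(x)\le D^{-k}$.
\end{enumerate}
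\end{lemma}

\begin{proof}
(a) Write $C=C_v$ and $R=R_w(x)$, and let $\|\,.\,\|$ be the Gauss norm of radius $\rho:=C^{-k-1}R^{-D}$ on power series in $\xi$. Let $\iota\Phi$ be obtained by applying $\iota$ to the coefficients of $\Phi$. Its coefficients have norm at most $C$, and those of $\iota\Phi-\Phi$ have norm at most $C^2\rho$. Write $\iota(\Phi^iX)(x)=\Phi^ix+Z_i$. Then $Z_0=(\xi_1,\ldots,\xi_n)$, and by additivity
\[
Z_{i+1}\;=\;(\iota\Phi-\Phi)(\Phi^ix)+(\iota\Phi)(Z_i)\,.
\]
By induction $\|Z_i\|\le C^{i+1}R^D\rho\le1$ for $i\le k$. So $\|\iota(b)(x)\|\le R^{nDk}$ for every digit monomial $b$, and $\|\iota(F)(x)\|\le\max\{1,|\theta|_v\}^{k^2}R^{nDk}$. Dividing by $\rho^{|\alpha|}$ gives (a).

(b) follows from $\sum_wn_w\log R_w(x)\le\sum_{i=0}^kh(\Phi^ix)\le(k+1)(1+c_0)$.
\end{proof}

The following is our form of Dobrowolski's congruence.

\begin{lemma}\label{LemmaCongruence}
Let $v\in\CP$, let $F\in\CO_v[X]$ have degree at most $L$ and vanish to order $T$ at $x\in E(\Kb)$, and let $y:=\pi_vx$. Then $|F(y)|_w\le q_v^{-T}\max\{1,|y|_w\}^L$ for all $w\mid v$.
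\end{lemma}

\begin{proof}
Let $\varpi=\theta-\zeta$ be the uniformizer from Proposition~\ref{PropLifts}(a). We regard $F=F(\varpi,X)$ as an element of $\BF_v[[\varpi]][X]$. Then the $\partial^\alpha$ are the Hasse derivatives with respect to $(\varpi,X)$. Raising the equations $\partial^\alpha F(\varpi,x)=0$ to the power $q_v$ gives $\partial^\alpha F(\varpi^{q_v},x^{q_v})=0$ for $|\alpha|<T$. So the Taylor expansion at the point $(\varpi^{q_v},x^{q_v})$ reads
\[
F(\varpi,y)\;=\;\sum_{|\alpha|\ge T}\partial^\alpha F(\varpi^{q_v},x^{q_v})\cdot\bigl(\varpi-\varpi^{q_v},\,y-x^{q_v}\bigr)^\alpha.
\]
Set $S:=\max\{1,|x|_w\}^{q_v}$. Proposition~\ref{PropLifts}(b) implies $|y-x^{q_v}|_w\le q_v^{-1}S$, and hence $S=\max\{1,|y|_w\}$. Since $\partial^\alpha F$ has degree at most $L-\alpha_1-\ldots-\alpha_n$ in $X$, every term of the sum has absolute value at most $q_v^{-|\alpha|}S^L$.
\end{proof}

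\begin{proposition}\label{PropAux}
There is a constant $c_2\ge1$ with the following property. Let $V$ be a variety over $K$, let $U\subset E$ be a reduced closed subscheme, and let $k,L,T$ be positive integers with
\[
L<D^k\qquad\text{and}\qquad H_U(L)\;\ge\;c_2\,T^{n+2}H_V(L)\,.
\]
Then there is an $F\in K[X]_{\le L}$ which does not vanish identically on $U$, but which vanishes at every $y\in E(\Kb)$ with
\[
\hh(y)\le D^{-k}\qquad\text{and}\qquad T\cdot\#\{v\in\CP\colon y\in\pi_vV\}\;>\;c_2k^2\,.
\]
\end{proposition}

\begin{proof}
Fix a place $u$ of $K$ with uniformizer $\varpi_u$, and set $c_2:=c_1+\log q_u$. By Lemma~\ref{LemmaDigits} there are $H_U(L)$ digit monomials $b$ of degree at most $L$ which are linearly independent over $K$ on $U$. Let $\CA\subset\CA_k$ be the $\BF_q$-span of the corresponding products $\theta^jb$. It has dimension $(k^2+1)H_U(L)$, and no non-zero element of $\CA$ vanishes on $U$.

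\medskip\noindent
1. We first find a non-zero $F\in\CA$ which vanishes to order $T$ at every $x\in V(\Kb)$ with $\hh(x)\le D^{-k}$. Let $\nu$ be the least integer with $\nu\log q_u>c_1k^2T$. For $|\alpha|<T$ let $\Lambda_\alpha$ be the $\CO_u$-submodule of the coordinate ring of $V$ generated by $\partial^\alpha\CA$. It is free of rank at most $H_V(L)$. So the target of the $\BF_q$-linear map
\[
\CA\;\longrightarrow\;\bigoplus_{|\alpha|<T}\Lambda_\alpha/\varpi_u^\nu\Lambda_\alpha\,,\qquad F\longmapsto(\partial^\alpha F)_\alpha
\]
has dimension at most $T^{n+1}H_V(L)\,\nu\log q_u\le c_2k^2T^{n+2}H_V(L)<\dim\CA$. Let $F\ne0$ lie in the kernel, and let $x$ be as above. By Lemma~\ref{LemmaSize}(a) we have $|\partial^\alpha F(x)|_w\le B_w(x,T)$ for all $w$. For $w\mid u$ the same bound holds for the values at $x$ of all elements of $\Lambda_\alpha$, whence $|\partial^\alpha F(x)|_w\le q_u^{-\nu}B_w(x,T)$. By Lemma~\ref{LemmaSize}(b) and the choice of $\nu$, the product formula forces $\partial^\alpha F(x)=0$.

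\medskip\noindent
2. Let $y$ be as in the statement and let $v\in\CP$ satisfy $y\in\pi_vV$. Then $y=\pi_vx$ for some $x\in V(\Kb)$, and $\hh(x)\le\hh(y)\le D^{-k}$. By Proposition~\ref{PropLifts}(a) we have $F\in\CO_v[X]$ and $\max\{1,|y|_w\}^{D^k}=R_w(y)$ for $w\mid v$. So Lemma~\ref{LemmaCongruence} gives $|F(y)|_w\le q^{-T}B_w(y,1)$ for $w\mid v$. At all other places $|F(y)|_w\le B_w(y,1)$. If $F(y)$ were non-zero, the product formula would yield $T\cdot\#\{v\in\CP\colon y\in\pi_vV\}\le c_1k^2$, contrary to our assumption.
\end{proof}

\section{Points of small height}\label{SectSmall}

The following notion is a variant of the obstruction indices of \cite{AD} and \cite{DH}.

\begin{definition}
Let $x\in E(\Kb)$ and let $\delta\ge1$ be an integer. A variety $V$ over $K$ which contains $x$ is \emph{$\delta$-minimal for $x$} if it minimizes $\delta^{\dim V}\deg V$ among all such varieties.
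\end{definition}

Comparison with $E$ shows that a $\delta$-minimal variety satisfies $\deg V\le\delta^{n-\dim V}$.

\begin{proposition}\label{PropStep}
There are constants $\delta_0$ and $c_3$ with the following property. Let $\delta\ge\delta_0$ be an integer and set $\delta':=\bigl\lceil c_3\,\delta(\log\delta)^{(n+2)(3n+10)}\bigr\rceil$. Let $\hh(x)\le1/\delta'$, and let $V$ be a $\delta$-minimal variety for $x$ which is not a torsion variety. Then $\dim V\ge1$, and every $\delta'$-minimal variety for $x$ has smaller dimension than $V$.
\end{proposition}

\begin{proof}
Let $m:=\dim V$, $\lambda:=\lceil\log\delta\rceil$ and $N_0:=\lceil2^{n+1}c_2/\eta\rceil$. Let $J$ be the set of the $N_0$ smallest multiples $j$ of $j_0$ with $q^j\ge\lambda^{3n+10}$. We set
\[
P:=q^{\max J}\le q^{N_0j_0}\lambda^{3n+10}\qquad\text{and}\qquad L:=(nP)^{n+1}\delta\,,
\]
and we let $k$ be the least integer with $D^k>L$. We choose $c_3$ such that $\delta'\ge DPL$. For $\delta_0$ large we have $L\le\delta^2$, whence $k\le2\lambda+1$ and $c_2k^2<\lambda^3$.

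\medskip\noindent
1. Call $v\in\CP$ \emph{good} if $\deg\pi_vV\ge\frac12\deg V$. Since $\deg V\le\delta^n$, Lemma~\ref{LemmaBad} and Proposition~\ref{PropLifts}(d) show that for $\delta_0$ large and every $j\in J$ there are at least $N_0\lambda^{3n+9}$ good places with $q_v=q^j$. We distinguish two cases.

Suppose that for some $j\in J$ these places give at least $N_0\lambda^{3n+6}$ different varieties $\pi_vV$. Then we set $T:=\lambda^3$ and select $N_0T^{n+2}$ of these varieties.

Otherwise there is for every $j\in J$ a variety which equals $\pi_vV$ for at least $\lambda^3$ good places with $q_v=q^j$. These $N_0$ varieties are pairwise different by Proposition~\ref{PropCoset}. We select them and set $T:=1$.

In both cases we have found $N:=N_0T^{n+2}$ different varieties $U_i=\pi_{v_i}V$ with
\begin{equation}\label{EqChoice}
q_{v_i}\le P,\qquad\deg U_i\ge\tfrac12\deg V,\qquad T\cdot\#\{v\in\CP\colon\pi_vV=U_i\}\ge\lambda^3>c_2k^2\,.
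\end{equation}
Moreover $N\le P$ for $\delta_0$ large. Let $U$ be the union of the $U_i$.

\medskip\noindent
2. We claim that $H_U(L)\ge\frac12\eta NL^m\deg V$. In the first alternative of Proposition~\ref{PropHilbert} this follows from \eqref{EqChoice}. In the second alternative some $U_i$ lies in a variety $Y$ of dimension $m'>m$ with $H_U(L)\ge\eta L^{m'}\deg Y$. Then $x$ lies on a component of $\pi_{v_i}^{-1}Y$. This component has dimension $m'$ and degree at most $P^n\deg Y$ by Lemma~\ref{LemmaPolarized}(b). The minimality of $V$ gives $P^n\delta^{m'}\deg Y\ge\delta^m\deg V$, and therefore
\[
L^{m'}\deg Y\;\ge\;P^{-n}(L/\delta)\,L^m\deg V\;\ge\;NL^m\deg V\,.
\]
This proves the claim. By Lemma~\ref{LemmaUpper} and the choice of $N_0$ we obtain $H_U(L)\ge c_2T^{n+2}H_V(L)$.

\medskip\noindent
3. Let $F$ be the polynomial from Proposition~\ref{PropAux}. We have $\hh(\pi_{v_i}x)\le P/\delta'\le(DL)^{-1}\le D^{-k}$. So $F(\pi_{v_i}x)=0$ for all $i$ by \eqref{EqChoice}. On the other hand there is an $i$ such that $F$ does not vanish on $U_i$. For this $i$ the polynomial $F\circ\pi_{v_i}\in K[X]$ has degree at most $PL$ and vanishes at $x$, but not on $V$. In particular $m\ge1$. By B\'ezout's theorem $x$ lies on a variety $V'$ over $K$ of dimension $m-1$ with $\deg V'\le PL\deg V<\delta'\deg V$.

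Now let $W$ be any variety over $K$ through $x$ with $\dim W\ge m$. The minimality of $V$ and $\delta'\ge\delta$ imply
\[
(\delta')^{\dim W}\deg W\;\ge\;(\delta')^m\deg V\;>\;(\delta')^{m-1}\deg V'\,.
\]
So $W$ is not $\delta'$-minimal.
\end{proof}

We can now prove our main results. Recall that $\kappa=n(n+2)(3n+10)$.

\begin{theorem}\label{ThmSubvar}
There is a constant $c>0$ with the following property. Let $Z\subset E$ be the zero set of polynomials over $K$ of degree at most $\delta$, where $\delta\ge2$, and set $\Delta:=c\,\delta(\log\delta)^\kappa$. Then every $x\in Z(\Kb)$ with $\hh(x)\le1/\Delta$ lies on a torsion coset $W\subset Z_{\Kb}$ with $\deg W\le\Delta^{n-\dim W}$.
\end{theorem}

\begin{proof}
Let $\delta_1$ be the least integer greater than $\delta$ and $\delta_0$, and define $\delta_{i+1}:=\delta_i'$ as in Proposition~\ref{PropStep}. We choose $c$ such that $\delta_{n+1}\le\Delta$. For $1\le i\le n$ let $V_i$ be $\delta_i$-minimal for $x$.

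Every $V_i$ is contained in $Z$. Otherwise an equation of $Z$ would cut out on $V_i$ a variety through $x$ of dimension $\dim V_i-1$ and degree less than $\delta_i\deg V_i$, against minimality. Suppose that no $V_i$ is a torsion variety. Then $V_1\ne E$, and Proposition~\ref{PropStep} yields $n>\dim V_1>\ldots>\dim V_n\ge1$, which is impossible. So some $V_i$ is a torsion variety, and we take for $W$ a geometric component of it through $x$.
\end{proof}

\begin{theorem}\label{ThmPoints}
There is a constant $c>0$ such that every non-torsion point $x\in E(\Kb)$ of degree $d=[K(x):K]$ satisfies $\hh(x)\ge c\,d^{-1/g(x)}(\log2d)^{-\kappa}$.
\end{theorem}

\begin{proof}
Let $g:=g(x)\ge1$. In any $g$ of the coordinates there are more than $d$ monomials with all exponents at most $d^{1/g}$. So some non-zero polynomial over $K$ in these coordinates, of degree at most $gd^{1/g}$, vanishes at $x$. Let $Z$ be the common zero set of these polynomials, one for each choice of $g$ coordinates. On every component of $Z$ any $g$ coordinates are algebraically dependent, so $\dim Z<g$. Hence $Z_{\Kb}$ contains no torsion coset through $x$. Now apply Theorem~\ref{ThmSubvar} with $\delta=2gd^{1/g}$.
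\end{proof}

\begin{corollary}\label{CorLehmer}
There is a constant $c>0$ such that $\hh(x)\ge c/[K(x):K]$ for all $x$ with $g(x)\ge2$. This inequality holds for all non-torsion points of $\ulE$ in each of the following cases:
\begin{enumerate}
\item $n\ge2$, the action of $A$ on $\Lie E$ is scalar, and $\ulE$ is simple over $\Kb$,
\item $r/n\notin\mathbb Z[1/p]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{ThmPoints}. It remains to see that in both cases there is no $A_0$-submodule $H$ of dimension one. In case (a) this is clear, because $A_0=A$. In general such an $H$ is a Drinfeld module over $A':=A^{p^i}\subset A_0$ for $p^i\ge n$. Let $r'$ be its rank. By \eqref{EqDegree} the kernel of $t^{p^i}$ on $H$ has $D^{p^i}$ elements, so $D^{p^i}=\#(A'/t^{p^i}A')^{r'}=\#(A/tA)^{r'}$. On the other hand $D^n=\#\ker\Phi=\#(A/tA)^r$. Thus $r/n=r'/p^i$, which is excluded in case (b).
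\end{proof}

\begin{corollary}\label{CorProduct}
Let $\ulE$ be a Drinfeld $A$-module over $K$ with complex multiplication and let $g\ge1$. There are constants $c,\kappa'>0$ such that all points $x_1,\ldots,x_g\in E(\Kb)$ which are linearly independent over $\End_{\Kb}(\ulE)$ satisfy
\[
\hh(x_1)\cdots\hh(x_g)\;\ge\;c\,d^{-1}(\log2d)^{-\kappa'},\qquad\text{where}\quad d:=[K(x_1,\ldots,x_g):K]\,.
\]
\end{corollary}

\begin{proof}
The module $\ulE^g$ is pure and has complex multiplication by $\CK^g$, and $A_0=A$. Let $H\subsetneq E^g_{\Kb}$ be an $A$-submodule. A maximal subproduct of $\ulE^g$ which has finite intersection with $H$ maps by an isogeny onto $\ulE^g/H$. By \cite[Corollary~5.15]{Hartl} there is an isogeny in the other direction, so $H$ lies in the kernel of a non-zero homomorphism $\ulE^g\to\ulE$. Hence a point of $\ulE^g$ with independent coordinates lies on no proper torsion coset.

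We now equalize the heights as in \cite{AD}. Let $\mu$ be the least of the $\hh(x_i)$ and let $\Pi$ be their product. We may assume $\Pi\le1$, and $\mu^{-1}=O(d^2)$ by Theorem~\ref{ThmPoints}. Choose integers $a_i\ge0$ with $D^{a_i}\le\hh(x_i)/\mu<D^{a_i+1}$ and points $y_i$ with $\Phi^{a_i}y_i=x_i$. The point $y=(y_1,\ldots,y_g)$ has independent coordinates and height at most $gD\mu$. Its degree is at most $d\,\Pi\mu^{-g}=O(d^{2g+1})$. The $g$-th power of the inequality of Theorem~\ref{ThmPoints} for $y$ is the assertion.
\end{proof}

\begin{remark}\label{RemOptimal}
The exponent in Theorem~\ref{ThmPoints} is optimal. After replacing $t$ by a power we may assume $t\in A_0$. Let $H$ be an $A_0$-submodule of dimension $g\ge1$ and let $x_0\in H(\Kb)$ satisfy $g(x_0)=g$. Choose $x_i\in H(\Kb)$ with $\Phi^ix_i=x_0$. Then $g(x_i)=g$ and $\hh(x_i)=D^{-i}\hh(x_0)$, while $[K(x_i):K]=O(D^{ig})$ by \eqref{EqDegree}.
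\end{remark}

\end{document}
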